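# Quasi-normal modes of AdS black holes: A Floquet approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quasi-normal modes of a massless scalar field on the five dimensional Schwarzschild anti-de Sitter black hole are classified for every horizon radius and angular momentum. The method is a transformation of the radial equation into a periodic equation with real coefficients. We prove that each overtone number $n$ gives exactly one mirror pair of modes, that all modes are simple, and that none is purely imaginary. In units of the AdS radius, they obey $|\mathrm{Im}\,\omega_n|<(2n+3)r_+$ and $\mathrm{Re}\,\omega_n>(2n+1)\sqrt{1+r_+^2}$. The corresponding results hold for the black brane at all real momenta. The bounds exclude the proposed scaling of the modes of small black holes with the surface gravity.

## 1 Introduction

A perturbed black hole rings at complex frequencies that are fixed by its geometry. For an AdS black hole, these quasi-normal (QN) frequencies also set the rate at which the boundary theory returns to equilibrium [2].

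Govindarajan and Suneeta [1] solved the three dimensional BTZ problem with a superpotential, and proposed a superpotential series for the five dimensional black hole. On truncating it, they found a lowest frequency roughly proportional to the surface gravity $\alpha$, for both large and small black holes. This disagreed with the computation of Horowitz and Hubeny [2], which later numerical work supported [3, 4].

There are now asymptotic formulae for the modes [5, 6] and exact quantisation conditions [7–10]. To our knowledge, it has not been proved how many roots these conditions have, or that two modes cannot collide. Purely imaginary modes were excluded analytically in [2] for $|\omega|<\alpha$ and at integer multiples of $\alpha$, and otherwise only numerically.

In this paper we settle these questions for the massless field in five dimensions. We set the AdS radius to one and write

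$$a=r_+,\qquad b=\sqrt{1+r_+^2},\qquad L=\ell(\ell+2),$$

where $\ell$ is the angular momentum. For the black brane, $b=a=r_+$ and $L$ is the squared spatial momentum. In both cases, put

$$c=a^2+b^2,\qquad K=b^2-a^2,\qquad \alpha=c/a .$$

**Theorem.** *Let $b\ge a>0$ and $L\ge0$. The QN frequencies are exactly $\omega_n$ and $-\bar\omega_n$, $n=0,1,2,\dots$, where $\omega_n$ is the unique root in the open fourth quadrant of*

$$\Theta(\omega)+\frac{i\pi\omega}{\alpha}=(2n+3)\pi . \tag{1}$$

*Here $\Theta$ is the quasi-momentum of the periodic equation (11) below. All the frequencies are simple, and*

$$\sqrt{L+K}+\sqrt K<\mathrm{Re}\,\omega_0<\mathrm{Re}\,\omega_1<\cdots, \tag{2}$$

$$0<-\mathrm{Im}\,\omega_n<(2n+3)\,a, \tag{3}$$

$$(2n+2)\,b-\frac{a^2}{b}<\mathrm{Re}\,\omega_n<20(n+2)\,b+\frac52\sqrt L . \tag{4}$$

Section 2 defines the modes and reviews the earlier approaches. Section 3 contains the proof. In Section 4 we draw some consequences and compare them with [1] and [2].

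## 2 Quasi-normal modes and their properties

The metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Sigma_3^2$, with $f=(r^2-a^2)(r^2+b^2)/r^2$. The radial part $\chi$ of a field proportional to $e^{-i\omega t}$ obeys

$$r^{-3}(r^3f\chi')'+\left(\omega^2/f-L/r^2\right)\chi=0 .$$

Introduce

$$w=\frac{c}{r^2+b^2},\qquad \tau=\frac b{\sqrt c},\qquad \epsilon=1-\tau^2,\qquad \Lambda=\frac L{4c},\qquad \theta=-\frac{i\omega a}{2c},\qquad \eta=\frac{\omega b}{2c}.$$

With $D=w\,d/dw$, the equation becomes

$$(D-2)\left[(1-w)(1-\tau^2w)D\chi\right]+w\left[\frac{\omega^2(1-\tau^2w)^2}{4c\,(1-w)}-\Lambda\right]\chi=0 . \tag{5}$$

It has four singular points. These are the boundary $w=0$ with exponents $0,2$, the horizon $w=1$ with exponents $\pm\theta$, the curvature singularity $w=\tau^{-2}$ with exponents $0,0$, and $w=\infty$ with exponents $\pm\eta$.

Let $\chi_B=w^2(1+O(w))$ be the normalisable solution, and let $\chi_\pm=(1-w)^{\pm\theta}(1+O(1-w))$ be the ingoing and outgoing ones. A QN frequency is one at which $(1-w)^{-\theta}\chi_B$ is analytic at the horizon. Equivalently, it is a zero of the entire function

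$$F(\omega)=\chi_+(0)/\Gamma(1+2\theta).$$

We call it simple if the zero is simple. Since $F(-\bar\omega)=\overline{F(\omega)}$, the modes come in mirror pairs.

There are no modes with $\mathrm{Im}\,\omega>0$ [2]. For such a mode, multiplying the radial equation by $r^3\bar\chi$ and integrating would give $\omega^2>0$. There are none at real $\omega\ne0$ either, because $\chi_B$ is then real while $\chi_\pm$ are independent complex conjugates.

The spectrum is known to be discrete [12], and at large $\ell$ there are modes exponentially close to the real axis [13]. Accurate values are obtained from series [2] or continued fractions [4]. More recently the QN condition has been written in terms of the monodromy around the horizon and the boundary [7–10], and (1) is a condition of this known type. The monodromy exponent is usually evaluated as an instanton or WKB series. Aniceto et al. [9] note that convergence of the instanton series has not been proved, and that its truncations have spurious roots. We will instead control the exponent on the whole quadrant.

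## 3 Exact location of the quasi-normal modes

For the BTZ black hole, the radial equation has three singular points. A loop around the horizon and the boundary is then a loop around the third point, so its monodromy is known explicitly and so are the modes. Equation (5) has a fourth singular point, and its monodromy is not elementary. We show that it nevertheless comes from a real periodic problem.

We start from the series $\chi=(1-w)^\theta\sum_k g_kw^k$. Substitution in (5) gives

$$(k^2-1)g_{k+1}-B_kg_k+\tau^2p_{k-1}g_{k-1}=0, \tag{6}$$

$$p_k=(k+\theta)^2-\eta^2,\qquad B_k=(k+\theta)(k+\theta-1)-\eta^2+\tau^2k(k-1)+\Lambda .$$

**The imaginary axis.** Suppose that there is a mode with $\sigma=i\omega/2a$ real. The series for $\chi_B$ starts at $k=2$, has real coefficients, and converges for $|w|<\tau^{-2}$. Here

$$p_k=\tau^2k^2+\epsilon(k-\sigma)^2>0 .$$

Put $s_k=\tau^2(k^2-1)$ and $x_k=g_k\prod_{j=2}^{k-1}\tau^{-2}\sqrt{s_j/p_j}$. The $x_k$ decay exponentially, and (6) is symmetric in these variables. Multiplying it by $x_k$ and summing gives

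$$\sum_{k\ge2}B_kx_k^2=\sum_{k\ge2}2\sqrt{s_kp_k}\;x_kx_{k+1}.$$

Bound the $k$th term on the right by $p_kx_k^2+s_kx_{k+1}^2$ if $k\le\sigma$, and by $s_kx_k^2+p_kx_{k+1}^2$ if $k>\sigma$. On moving everything to the left, the coefficient of $x_k^2$ is at least

$$\begin{aligned}
B_k-p_k-s_{k-1}&=\Lambda+\epsilon(\sigma-k), && k\le\sigma,\\
B_k-s_k-s_{k-1}&=\Lambda+\tau^2+\epsilon(k-\sigma)(k-1-\sigma), && \sigma<k\le\sigma+1,\\
B_k-s_k-p_{k-1}&=\Lambda+\epsilon(k-1-\sigma), && k>\sigma+1 .
\end{aligned}$$

Since $\tau^2\ge\epsilon$, all these are non-negative, and the last is positive. Hence $x_k=0$ for large $k$, and then for all $k$ by (6). This is a contradiction, so $F$ has no zeros on the imaginary axis, including $\omega=0$.

**The monodromy.** Let $M$ be the monodromy of (5) along a circle enclosing $w=0$ and $w=1$ only, and put $\Delta=-\mathrm{tr}\,M$. This is an entire function of $\omega^2$ and $L$, real when these are real.

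Expanding (5) to order $w^2$ shows that a solution with $\chi(0)=1$ contains the term $\nu\chi_B\log w$, where

$$\nu=-\frac{Q}{32c^2},\qquad Q=(\omega^2-L)^2-4K\omega^2 .$$

A circuit of $w=0$ therefore sends $\chi$ to $\chi+2\pi i\nu\chi(0)\chi_B$. A circuit of $w=1$ multiplies $\chi_\pm$ by $e^{\pm2\pi i\theta}$. The conserved Wronskian $(1-w)(1-\tau^2w)w^{-1}(\chi_1\chi_2'-\chi_1'\chi_2)$ equals $2\epsilon\theta$ for $(\chi_+,\chi_-)$ and $2\chi(0)$ for $(\chi,\chi_B)$. Thus

$$\chi_B=\frac{\chi_+(0)\chi_--\chi_-(0)\chi_+}{\epsilon\theta}.$$

We multiply the two monodromy matrices and use $\Gamma(1+2\theta)\Gamma(1-2\theta)=2\pi\theta/\sin2\pi\theta$. The result is

$$\Delta+2\cosh\frac{\pi\omega}{\alpha}=\frac{\pi^2}{4a^2c}\,Q(\omega)F(\omega)F(-\omega), \tag{7}$$

first for non-integer $2\theta$, and then everywhere by continuity.

On the imaginary axis $F$ is real and has no zeros, and $Q>0$ for $\omega\ne0$. Hence

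$$\Delta>-2\cosh(\pi\omega/\alpha)\ge-2\qquad(\omega^2<0). \tag{8}$$

The zeros of $Q$ are real. The largest is $\omega_+=\sqrt{L+K}+\sqrt K$.

**The periodic equation.** An eigenvector of $M$ gives a two-sided solution of (6), with $k\in k_0+\mathbb Z$, whose series converges for $1<|w|<\tau^{-2}$. Its eigenvalue is $e^{2\pi i(k_0+\theta)}$.

Put $u=\eta-\theta$ and $v=\eta+\theta$, so that $p_k=(k-u)(k+v)$. If $k_0$ and $k_0+v$ are not integers, define

$$h_k=\tau^{-k}g_k\,\frac{\Gamma(k+1)}{\Gamma(k+v)} .$$

These decay exponentially in both directions and satisfy

$$\tau(k-1)(k+v)h_{k+1}-B_kh_k+\tau k(k-1-u)h_{k-1}=0 . \tag{9}$$

This rescaling is an instance of the mass permutation symmetry of the Heun equation [14, 15].

Let $\Psi(\phi)=\sum_kh_ke^{i(k-1/2)\phi}$ and $P=-i\,d/d\phi$. Then (9) is equivalent to

$$\begin{aligned}
\Big[&(P-u)(P+v)+\tau^2(P^2-1)+\tfrac14(3\tau^2-1)+\Lambda\\
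&-\tau e^{-i\phi/2}(P-1)(P+v)e^{-i\phi/2}-\tau e^{i\phi/2}(P+1)(P-u)e^{i\phi/2}\Big]\Psi=0 .
\end{aligned}$$

Apart from the constant $\frac14(3\tau^2-1)+\Lambda$, this operator is the Weyl ordering of a symbol that factorises:

$$\left[\xi-u-\tau e^{-i\phi}(\xi-1)\right]\left[\xi+v-\tau e^{i\phi}(\xi+1)\right]=R\left[(\xi-\xi_0)^2-(\omega W-A)^2\right].$$

With $b+ia=\sqrt c\,e^{i\gamma}$, the functions here are

$$R=1+\tau^2-2\tau\cos\phi,\qquad W=\frac{b\,[1-\cos(\phi+\gamma)]}{2cR},\qquad A=\frac{\epsilon-R}{2R}. \tag{10}$$

The half-sum $\xi_0(\phi)$ of the two roots is periodic, with mean $(u-v)/2=-\theta$.

The Weyl ordering of $R(\xi-\xi_0)^2$ is $(P-\xi_0)R(P-\xi_0)-R''/4$. We set $\Psi=R^{-1/2}e^{i\int\xi_0}\,y$ and use the identity

$$\frac{(\sqrt R)''}{\sqrt R}+\frac{3\tau^2-1-R''}{4R}=A^2-\frac14 .$$

This gives

$$y''+q\,y=0,\qquad q=\frac14-\frac{\Lambda}{R}-2\omega WA+\omega^2W^2 . \tag{11}$$

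The functions $R$, $W$ and $A$ are real and $2\pi$-periodic. Also $W\ge0$, with one zero per period, and

$$I=\int_0^{2\pi}W\,d\phi=\frac{\pi b}{c}.$$

The multiplier of $y$ over a period is $-e^{2\pi i(k_0+\theta)}$. So $\Delta$ is the trace of the period map of (11), provided that $\mathrm{tr}\,M$ differs from $2\cos2\pi\theta$ and $2\cos2\pi\eta$. By (7), this holds on an open set around $\omega=0$, $L=1$. Both traces are entire in $(\omega,L)$, so they agree everywhere.

A second form of (11) displays a reflection symmetry. With $X=a\cot\frac{\phi+\gamma}{2}-b$ we have

$$W=\frac{b}{(X-b)^2+a^2},\qquad A=2XW,\qquad R=\epsilon\,\frac{(X-b)^2+a^2}{(X+b)^2+a^2}. \tag{12}$$

The function $Y=|dX/d\phi|^{1/2}y$ then obeys

$$\frac{d^2Y}{dX^2}+\left[\frac{4a^2b^2\,\omega(\omega-4X)}{\Pi^2}-\frac L\Pi\right]Y=0,\qquad \Pi=X^4-2KX^2+c^2 . \tag{13}$$

This is invariant under $(\omega,X)\to(-\omega,-X)$.

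**Reality of the bands.** Fix a real $\vartheta$. A Bloch solution of (11), with $y(\phi+2\pi)=e^{i\vartheta}y(\phi)$, exists exactly when $\Delta=2\cos\vartheta$. On functions with this multiplier, define Hermitian forms by integrals over a period:

$$H_0=\int\left[\bar y_1'y_2'+\left(\tfrac\Lambda R-\tfrac14\right)\bar y_1y_2\right],\qquad H_1=\int2WA\,\bar y_1y_2,\qquad H_2=\int W^2\bar y_1y_2 .$$

At most one Fourier mode $e^{i(j+\vartheta/2\pi)\phi}$ has $|j+\vartheta/2\pi|<\frac12$. Hence $H_0$ is not negative definite on any two dimensional space.

Let $y_1,y_2$ be Bloch solutions at frequencies $\zeta_1,\zeta_2$. The polynomial $H_0+\zeta H_1-\zeta^2H_2$, evaluated on $(y_1,y_2)$, vanishes at $\zeta=\bar\zeta_1$ and at $\zeta=\zeta_2$. Therefore

$$E_{12}:=H_0(y_1,y_2)+\bar\zeta_1\zeta_2H_2(y_1,y_2)=0\qquad\text{if }\bar\zeta_1\ne\zeta_2 . \tag{14}$$

We claim that $E_{11}\le0$ and $E_{22}\le0$ cannot both hold if $\zeta_1,\zeta_2$ are non-zero and $\zeta_2\ne\zeta_1,\bar\zeta_1$. The two solutions are independent, because $A/W$ is not constant. For a non-trivial combination $y=\beta_1y_1+\beta_2y_2$, the function $z=\beta_1\zeta_1y_1+\beta_2\zeta_2y_2$ is therefore non-zero. By (14),

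$$H_0(y,y)=|\beta_1|^2E_{11}+|\beta_2|^2E_{22}-H_2(z,z).$$

If both inequalities held, $H_0$ would be negative definite on a two dimensional space. This proves the claim, which we use twice.

First, suppose that $\Delta(\omega)=2\cos\vartheta$ with $\omega^2$ not real. The same equation holds at $-\bar\omega$. Taking $\zeta_1=\omega$ and $\zeta_2=-\bar\omega$ gives $E_{11}=E_{22}=0$ by (14), which is impossible. Thus

$$\Delta\in[-2,2]\quad\Longrightarrow\quad\omega^2\text{ is real}. \tag{15}$$

Second, let $y_1$ be a Bloch solution at a real $\omega>0$. Reflection in $X$, followed by complex conjugation, gives a solution $y_2$ at $-\omega$ with the same multiplier. It has the same value of $H_2$ and the opposite value of $H_1$. So $E_{11}=E_{22}=\omega(2\omega H_2-H_1)$, with the forms evaluated on $y_1$, and this must be positive. That is,

$$\int_0^{2\pi}\frac{\partial q}{\partial\omega}\,|y_1|^2\,d\phi>0 . \tag{16}$$

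**The rotation number.** For real $\omega$, let $\rho$ be $\pi$ times the mean number of zeros per period of a real solution of (11). We use the following standard facts [18]:

- $\rho$ is continuous in the parameters and non-decreasing in $q$.
- If $\rho\in\pi\mathbb Z$, then $\Delta\cos\rho\ge2$.
- Otherwise $\Delta=2\cos\rho$, and there are two Bloch solutions without zeros, whose arguments change by $\pm\rho$ per period. In this case $d\rho/d\omega$ has the sign of $\int\partial_\omega q\,|y|^2$.

By (16), $\rho$ is non-decreasing for $\omega\ge0$. Since $q\le\frac14$ at $\omega=0$, we have $\rho(0)\le\pi$.

At $\omega_+$, equation (7) gives $\Delta\le-2$. So $\rho(\omega_+)$ is an odd multiple of $\pi$, and by continuity it is independent of $L$. For $L=0$ we have $\rho(0)=\pi$, and $Q\le0$ on $[0,\omega_+]$, so that $\Delta\le-2$ on this interval. Hence

$$\rho(\omega_+)=\pi . \tag{17}$$

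We need two lower bounds. Since $q/\omega^2\to W^2$ uniformly, comparison with piecewise constant potentials gives $\rho=I\omega+o(\omega)$.

For an explicit bound, take the arc $\pi/2\le\phi+\gamma\le\pi$, on which $-b\le X\le a-b$. By (12), on this arc $A\le0$, $W\ge1/(5b)$ and $\Lambda/R\le L/(4b^2)$. Thus $q\ge\kappa^2$ whenever $\kappa=\omega/(5b)-\sqrt L/(2b)$ is positive. Every real solution has at least $\kappa/2-1$ zeros on the arc, so

$$\rho\ge\pi\left(\frac{\omega}{10b}-\frac{\sqrt L}{4b}-1\right). \tag{18}$$

The upper bound is

$$\rho\le\pi+I\omega=\pi+2\pi\eta . \tag{19}$$

To prove it, fix $\omega>0$ with $2\eta$ not an integer, and suppose that equality holds for some $L\ge0$. Take the Bloch solution whose argument decreases by $\rho$ per period. It gives a solution of (9) with $k=j-v$, $j\in\mathbb Z$, and

$$y=e^{\text{periodic}}\;e^{-i(\eta+1/2)\phi}\sum_jh_{j-v}\,e^{ij\phi}.$$

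The sum has no zeros and has winding number zero. Its coefficients with $j\le0$ cannot all vanish, since it would then extend analytically to the unit disc and vanish at the centre.

At $j=0$, equation (9) has no $h_{k+1}$ term, so the coefficients with $j\le0$ satisfy a closed system. Define $g_k=\tau^kh_k/d_k$ for $j\le0$, where $d_{-v}=1$ and $(k+v)d_{k+1}=(k+1)d_k$ for $j\le-1$. The $d_k$ are finite and non-zero because $v$ is not real, and $d_k^{\pm1}$ grow at most polynomially. Put $g_k=0$ for $j>0$. Since $p_{-v}=0$, this sequence solves (6), and its series converges for $|w|\ge1/\tau$.

We obtain a non-zero solution of (5) which is analytic on $[\tau^{-2},\infty)$, with $\chi$ and $D\chi$ of order $w^{-\eta}$ at infinity. Multiplying (5) by $\bar\chi/w^3$ and integrating gives

$$\int_{\tau^{-2}}^\infty\left\{\frac{(w-1)(\tau^2w-1)}{w}|\chi'|^2+\left[\frac{\omega^2(\tau^2w-1)^2}{4c\,(w-1)}+\Lambda\right]\frac{|\chi|^2}{w^2}\right\}dw=0,$$

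which is impossible. So equality never holds in (19) at this $\omega$. For large $L$ we have $q<0$ and $\rho=0$. Continuity in $L$, and then in $\omega$, proves (19).

**The quasi-momentum.** Put $\lambda=\omega^2$. The open fourth quadrant $\mathcal Q$ of the $\omega$ plane corresponds to $\mathrm{Im}\,\lambda<0$.

By (11), $\Delta$ is of exponential type in $\omega$, and so of order at most $\frac12$ in $\lambda$. By (15), the zeros $\lambda_j(\vartheta)$ of $\Delta-2\cos\vartheta$ are real. They are bounded below, uniformly in $\vartheta$. Indeed, a Bloch solution at imaginary $\omega$ has $H_0+|\omega|^2H_2=0$, and this form is positive for large $|\omega|$ because $W$ has only isolated zeros. By (8), there is thus a $\lambda_*<0$ such that $\Delta>2$ for $\lambda\le\lambda_*$.

Using (15), we define the holomorphic function $\Theta$ on $\mathcal Q$ by

$$\Delta=2\cos\Theta,\qquad \mathrm{Im}\,\Theta<0,\qquad \mathrm{Re}\,\Theta=0\ \text{ at }\lambda_* .$$

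It is continuous up to the boundary. The average of $\log(2\cos\Theta-2\cos\vartheta)$ over $\vartheta$ is $i\Theta$. Hadamard's factorisation then gives

$$i\Theta(\lambda)=i\Theta(\lambda_*)+\frac1\pi\int_0^\pi d\vartheta\sum_j\log\frac{\lambda_j(\vartheta)-\lambda}{\lambda_j(\vartheta)-\lambda_*} . \tag{20}$$

Each $\arg(\lambda_j-\lambda)$ is the Poisson integral of a step function. So $\mathrm{Re}\,\Theta$ is positive and is the Poisson integral of its boundary values. Differentiating (20) gives $\mathrm{Re}\,(d\Theta/d\lambda)>0$, so these boundary values are non-decreasing in $\lambda$.

By (8), $\mathrm{Re}\,\Theta<\pi$ for $\lambda<0$. For $\omega\ge0$, the functions $\mathrm{Re}\,\Theta$ and $\rho$ are continuous and non-decreasing, have the same cosine, and start in $[0,\pi]$. They are therefore equal.

Now $\mathrm{Re}\,\omega$ is also the Poisson integral of its boundary values. The bounds on $\rho$ thus extend to $\mathcal Q$. For every $\delta>0$ there is a $C_\delta$ such that

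$$(I-\delta)\,\mathrm{Re}\,\omega-C_\delta\le\mathrm{Re}\,\Theta<\pi+I\,\mathrm{Re}\,\omega, \tag{21}$$

and (18) holds with $\rho$ and $\omega$ replaced by $\mathrm{Re}\,\Theta$ and $\mathrm{Re}\,\omega$.

Two further inequalities are needed. The first is

$$\mathrm{Re}\,\frac{d\Theta}{d\omega}>0\qquad\text{in }\mathcal Q . \tag{22}$$

To see this, consider the bounded harmonic function $\arg(d\Theta/d\omega)=\arg(d\Theta/d\lambda)+\arg\omega$, ignoring a discrete set of boundary points. For $\lambda>0$, its boundary values lie in $[-\pi/2,\pi/2]$. For $\lambda<0$ we have $\arg\omega=-\pi/2$, and there are two cases.

- Where $|\Delta|<2$, $d\Theta/d\lambda$ is positive, and the boundary value is $-\pi/2$.
- Where $\Delta>2$, we have $\mathrm{Re}\,\Theta=0$, so $\lambda$ lies below the zeros in (20). Then $d\Theta/d\lambda$ is a positive multiple of $i$, and the boundary value is $0$.

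The maximum principle gives (22).

The second inequality is

$$\mathrm{Re}\,\Theta\;|\mathrm{Im}\,\Theta|>I^2\,\mathrm{Re}\,\omega\;|\mathrm{Im}\,\omega|\qquad\text{in }\mathcal Q . \tag{23}$$

Since $\Theta$ takes values in the fourth quadrant, $\Theta^2$ maps the lower half $\lambda$ plane to itself. By the Nevanlinna representation, $\Theta^2/\lambda$ tends to one and the same $\mu\ge0$ along every non-real ray. Also $|\mathrm{Im}\,\Theta^2|\ge\mu|\mathrm{Im}\,\lambda|$, strictly unless $\Theta^2$ is real on the real axis.

The lower bound in (21), on rays close to the positive axis, gives $\mu\ge I^2$. By (7), $\Delta<-2$ for $\omega$ slightly greater than $\omega_+$. (If $\omega_+=0$, use $Q=\omega^4$.) There $\Theta^2$ is not real. This proves (23).

**The modes.** In $\mathcal Q$, neither $Q(\omega)$ nor $F(-\omega)$ vanishes. By (7), the zeros of $F$ there are, with their multiplicities, the zeros of

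$$4\cos\frac Z2\,\cos\frac{\tilde Z}2,\qquad Z=\Theta+\frac{i\pi\omega}\alpha,\qquad \tilde Z=\Theta-\frac{i\pi\omega}\alpha .$$

We have $\mathrm{Im}\,\tilde Z<0$ and $\mathrm{Re}\,Z>0$. The modes in $\mathcal Q$ are therefore the roots of $Z=N\pi$, with $N$ odd and positive.

By (22), $\mathrm{Re}\,Z'>0$, so every root is simple. Integrating $Z'$ along a segment gives

$$\mathrm{Re}\,\frac{Z(\omega)-Z(\omega')}{\omega-\omega'}>0 \tag{24}$$

for $\omega\in\mathcal Q$ and any other $\omega'$ in the closed quadrant. Each $N$ thus has at most one root. Equations (7) and (17) give $Z(\omega_+)=\pi$, so $N=1$ has no root in $\mathcal Q$.

For $N\ge3$, we follow $Z-N\pi$ anticlockwise around a large quarter disc.

1. At $\omega=0$, its real part is negative.
2. Down the imaginary axis, it stays in the closed lower half plane. It does not vanish there, by (8).
3. On the arc its real part is positive, by (21) and $\mathrm{Re}\,Z=\mathrm{Re}\,\Theta+\pi|\mathrm{Im}\,\omega|/\alpha$.
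4. On the real axis, its real part vanishes only where $\rho=N\pi$. There $\omega>\omega_+$ by (17), so the right side of (7) is positive. This means that $|\mathrm{Im}\,\Theta|<\pi\omega/\alpha$, and hence $\mathrm{Im}\,Z>0$.

The winding number is one. So there is exactly one root $\omega_n$ for each $N=2n+3$. The axes and the upper half plane contain no modes, so these roots and their mirror images are the whole spectrum. The ordering (2) follows from (24), applied to successive members of $\omega_+,\omega_0,\omega_1,\dots$

Finally, write $\omega_n=\omega_R-i\omega_I$. Equation (1) reads

$$\mathrm{Re}\,\Theta=\pi\left(N-\frac{a\,\omega_I}{c}\right),\qquad |\mathrm{Im}\,\Theta|=\frac{\pi a\,\omega_R}{c}.$$

Substitution in (23) gives $(Nc-a\omega_I)\,a>b^2\omega_I$. That is, $\omega_I<Na$, which is (3).

The upper bound in (21) gives $b\omega_R+a\omega_I>(N-1)c$. With $\omega_I<Na$, this is the lower bound in (4). The upper bound in (4) follows from $\mathrm{Re}\,\Theta<N\pi$ and the extension of (18) to $\mathcal Q$. The theorem is proved. $\square$

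## 4 Discussion of results

The Hawking temperature $T=\alpha/2\pi$ satisfies $r_+\le\pi T$. So (3) implies

$$|\mathrm{Im}\,\omega_n|<(2n+3)\,\pi T .$$

In particular, at every angular momentum there is a mode whose damping time exceeds $1/(3\pi T)$. The known large-$n$ formula $\omega_n\approx2n(b-ia)$ [4–6] indicates that the coefficients of $n$ in (3) and in the lower bound of (4) are the best possible.

Table 1 compares the bounds with the published values of the lowest mode at $\ell=0$. No new numerical computation has been made.

| $r_+$ | $\omega_R$ exceeds | $\omega_I$ is below | $(\omega_R,\omega_I)$ from [2] | $(\omega_R,\omega_I)$ from [1] |
|---|---|---|---|---|
| 0.4 | 2.00 | 1.2 | (3.7174, 0.7462) | not tabulated |
| 1 | 2.12 | 3 | (4.5788, 2.5547) | (0.6948, 1.4648) |
| 10 | 10.14 | 30 | (31.3699, 27.4457) | (4.8249, 8.3279) |
| 100 | 100.01 | 300 | (311.9627, 274.6655) | (48.0251, 82.6165) |

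**Table 1.** The bounds (3) and (4) for $n=0$, and earlier numerical values.

The values of [2] satisfy the bounds. For large black holes they come within ten per cent of (3). The values of [1] violate (4), and so are not QN frequencies at any overtone.

For small black holes, (3) and (4) show that each $\omega_n$ stays bounded as $r_+\to0$, although $\alpha$ diverges. They also show that every mode obeys

$$\frac{|\mathrm{Im}\,\omega_n|}{\mathrm{Re}\,\omega_n}<\frac{2n+3}{2n+1}\,\frac{r_+}{\sqrt{1+r_+^2}} .$$

The whole spectrum thus lies in a wedge that closes on the real axis as $r_+\to0$, uniformly in $n$ and $\ell$. This excludes the fit $\omega_R\approx0.24\,\alpha$, $\omega_I\approx0.41\,\alpha$ of [1]. The scaling argument given there concerns the near-horizon region and does not impose the boundary condition at infinity.

The modes are simple, ordered, and confined by (3) and (4). Each $\omega_n$ is therefore a real-analytic function of $r_+$ and $L$, and no collisions occur at real momentum. Simple poles are listed among the properties of holographic correlators in the thermal product formula [11], with possible exceptions on the imaginary axis. For the field considered here, the theorem proves simplicity without exceptions. Inequality (24) also gives a check on numerical roots, since the value of $Z$ at any trial frequency in $\mathcal Q$ places $\omega_n$ in an explicit half plane.

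Several of the tools come from earlier work. Transformations of the radial equation have been used to prove mode stability since Whiting [17], and through the mass symmetry in [15, 16]. The counting of negative directions is the usual one for Klein-Gordon equations in an indefinite metric [21]. The analytic theory of the quasi-momentum goes back to Marchenko and Ostrovskii [19], and (23) is an inequality of the Deift-Simon type [20]. What is added here is the real equation (11) for this black hole, and the resulting classification and bounds for its damped modes.

The constant in the upper bound of (4) is far from optimal. We have not proved that the damping increases with $n$, nor given a positive lower bound for it. By [13], no such bound can be uniform in $\ell$. The proof uses the four singular points of (5), the equal exponents at $r=0$, and the fact that $H_0$ has at most one negative direction. Massive fields, charged black holes and other dimensions need further arguments.
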